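# Norm parallelism determines the norm of a C\*-algebra or JB\*-triple

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the linear maps from a real or complex JB\*-triple into an arbitrary normed space that preserve norm-parallel pairs. Unless the domain is a Hilbert space or a spin space, such a map has rank at most one or is a positive multiple of an isometry. We assume neither continuity nor surjectivity, and preservation is required in one direction only. We also classify the preservers on the exceptional spaces and the additive maps that preserve equality in the triangle inequality. This extends the matrix theorem of Li, Tsai, Wang and Wong and solves their recent problem on C\*-algebras.

## 1. Introduction

Let $\mathbb F=\mathbb R$ or $\mathbb C$. Vectors $x,y$ in a normed space over $\mathbb F$ are *parallel*, written $x\parallel y$, if $\|x+\mu y\|=\|x\|+\|y\|$ for some unimodular $\mu\in\mathbb F$. They form a *triangle equality attaining (TEA) pair* if one can take $\mu=1$. A map *preserves* such pairs if it sends each such pair to a pair of the same kind.

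We call $T$ a *scaled isometry* if there is $c>0$ with $\|Tx\|=c\|x\|$ for all $x$. It need not be onto. Linear scaled isometries preserve both kinds of pairs, and linear maps of rank at most one preserve parallel pairs.

### Previous results

Li, Tsai, Wang and Wong [13, Theorem 1.1] proved the following for $m,n\ge2$ and $(m,n)\ne(2,2)$, with the spectral norm. A nonzero linear map $M_{m,n}(\mathbb F)\to M_{m,n}(\mathbb F)$ is a scaled isometry if it preserves TEA pairs, or if it preserves parallel pairs and has rank greater than one. They also classified the preservers from $M_2(\mathbb F)$ to itself, and they treated sequence spaces in [12].

The strongest results we know for operator algebras are in their recent paper [14]. There the conclusion that a parallel pair preserver is a scaled isometry is obtained for:

- linear bijections of a finite-dimensional C\*-algebra other than $\mathbb C^2$ and $M_2(\mathbb C)$ onto itself, and similarly for finite $\ell_\infty$-sums of matrix spaces;
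- linear bijections between spaces of continuous functions on compact spaces with at least three points, assuming preservation in both directions;
- surjections between unitarily invariant spaces of Hilbert space operators, assuming preservation in both directions, preservation of finite rank, and a further continuity or compactness hypothesis.

They pose the following problem.

> **[14, Problem 1.1].** For which complex C\*-algebras $\mathcal A,\mathcal B$ must every linear bijection $T:\mathcal A\to\mathcal B$ preserving parallelism in both directions be a scalar multiple of an isometry? Does the same conclusion hold for arbitrary complex C\*-algebras if TEA pairs are preserved in both directions?

Mal [16] proved the analogue of the matrix theorem for self-maps of $\mathcal L(\ell_p^n,\ell_p^m)$, $p\in\{1,\infty\}$. For arbitrary targets, Mal [17] showed that a bounded *non-injective* parallel pair preserver on $\ell_\infty^n$, $c_0$ or $\ell_\infty$ has rank at most one.

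### New results

JB\*-triples are defined in Section 3. They include real and complex C\*-algebras, their self-adjoint parts, Hilbert C\*-modules, and the spaces $B(H,K)$ and $C_0(\Omega,\mathbb F)$.

A *real spin space* is a space $H_1\oplus_1H_2$, where $H_1,H_2$ are nonzero real Hilbert spaces. A *complex spin space* is the complexification $K\oplus iK$ of a real Hilbert space of dimension at least two, normed by
$$\|\xi+i\eta\|^2=|\xi|^2+|\eta|^2+2\sqrt{|\xi|^2|\eta|^2-\langle\xi,\eta\rangle^2}.\tag{1.1}$$
We identify linearly isometric spaces. For example, $\ell_\infty^2(\mathbb F)$ and $M_2(\mathbb F)$ are spin spaces.

In all statements, $Y$ is an arbitrary normed space over $\mathbb F$, and maps are not assumed continuous.

**Theorem A.** *Let $E$ be a JB\*-triple over $\mathbb F$ that is neither a Hilbert space nor a spin space. A linear map $T:E\to Y$ preserves parallel pairs if and only if it has rank at most one or is a scaled isometry.*

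**Theorem B.** *Let $E$ be a JB\*-triple over $\mathbb F$ that is not a Hilbert space and, if $\mathbb F=\mathbb R$, is not a spin space. A nonzero additive map $T:E\to Y$ preserves TEA pairs if and only if it is a real-linear scaled isometry.*

On a Hilbert space, every linear map preserves both kinds of pairs, by strict convexity. The next theorem settles the remaining cases.

**Theorem C.** *Let $E$ be a spin space and let $T:E\to Y$ be linear.*

*(a) If $E=H_1\oplus_1H_2$ is real, then $T$ preserves TEA pairs if and only if*
$$\|T(x_1+x_2)\|=\|Tx_1\|+\|Tx_2\|\qquad(x_1\in H_1,\ x_2\in H_2).$$
*It preserves parallel pairs if and only if this identity holds or $T$ has rank at most one.*

*(b) If $E=K\oplus iK$ is complex, then $T$ preserves parallel pairs if and only if it has rank at most one or there is a positive semidefinite symmetric bilinear form $[\cdot,\cdot]$ on $K$ such that*
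$$\|T(\xi+i\eta)\|^2=[\xi,\xi]+[\eta,\eta]+2\sqrt{[\xi,\xi][\eta,\eta]-[\xi,\eta]^2}\qquad(\xi,\eta\in K).\tag{1.2}$$

The exclusions in Theorems A and B are therefore necessary in every dimension greater than one. On a real spin space, consider $x_1+x_2\mapsto x_1+2x_2$. On a complex spin space, consider the complexification of an invertible operator on $K$ that is not a scaled isometry. These bijections preserve, respectively, TEA pairs and parallel pairs in both directions.

We also obtain a result that needs no algebraic structure.

**Theorem D.** *The conclusions of Theorems A and B hold for $E=X_1\oplus_\infty X_2$, where $X_1,X_2$ are any nonzero normed spaces and $\dim E\ge3$.*

Theorem D contains the main theorem of [16], whose spaces are $\ell_\infty$-sums of $\ell_1$-spaces. For the domains $\ell_\infty^n$ ($n\ge3$), $c_0$ and $\ell_\infty$ of [17], it also covers injective maps.

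**Corollary 1.** *Let $\mathcal A$ be a complex C\*-algebra with $\dim\mathcal A\ge2$. Every nonzero additive TEA preserver $\mathcal A\to Y$ is a scaled isometry. If $\mathcal A\not\cong\mathbb C^2,M_2(\mathbb C)$, so is every linear parallel pair preserver $\mathcal A\to Y$ of rank greater than one.*

*In particular, the only exceptions in the first question of [14, Problem 1.1] are $\mathcal A\cong\mathcal B\cong\mathbb C^2$ and $\mathcal A\cong\mathcal B\cong M_2(\mathbb C)$. The answer to the second question is yes.*

**Corollary 2.** *Let $H,K$ be Hilbert spaces over $\mathbb F$ of dimension at least two, not both of dimension two. The conclusions of Theorems A and B hold for $B(H,K)$ and for its subspace of compact operators.*

Taking $E=Y=M_{m,n}(\mathbb F)$ and using the classical description of its isometries recovers [13, Theorem 1.1]. Even for matrices, Corollary 2 is stronger, since the target is arbitrary and TEA preservers need only be additive.

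**Method.** We work with the seminorm $p(x)=\|Tx\|$. We first treat the spaces $Z\oplus_\infty\mathbb F$. A JB\*-triple of rank at least three is a sum of three subspaces of this kind, even if it contains no projections or partial isometries. We use this to show that, at generic points, $p$ and the norm have proportional supporting functionals. The ratio $p(x)/\|x\|$ is then constant along line segments.

## 2. Seminorms and $\ell_\infty$-sums

Write $N(x)=\|x\|$. For a seminorm $q$, let $\partial q(x)$ be the set of linear functionals $f$ with $|f|\le q$ and $f(x)=q(x)$. It is nonempty by the Hahn–Banach theorem. Every seminorm is Lipschitz on each finite-dimensional subspace, and this is the only continuity of seminorms that we use.

Call $x\ne0$ *regular for $q$* if some $f\in\partial q(x)$ is bounded with $\|f\|\le q(x)/\|x\|$. This property is unchanged when $x$ or $q$ is multiplied by a positive number.

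**Lemma 2.1.** *Suppose that a line segment avoids $0$ and that all but finitely many of its points are regular for $q$. Then $q/N$ is constant on it.*

*Proof.* Parametrize the segment affinely by $x(\tau)$, $0\le\tau\le1$. Put $m(\tau)=q(x(\tau))$ and $n(\tau)=\|x(\tau)\|$. The functions $m$, $n$ and $m/n$ are Lipschitz. For almost every $\tau_0\in(0,1)$, both $m$ and $n$ are differentiable at $\tau_0$ and $x(\tau_0)$ is regular. Let $f$ witness this, and let $c=m(\tau_0)/n(\tau_0)$.

Both $m$ and $cn$ dominate the affine function $\operatorname{Re}f(x(\tau))$, with equality at $\tau_0$. Hence $m'(\tau_0)=cn'(\tau_0)$, that is, $(m/n)'(\tau_0)=0$. ∎

Unless stated otherwise, $T$ is now a linear parallel pair preserver and $p(x)=\|Tx\|$. We have
$$x\parallel y\ \Longrightarrow\ \text{there is }f\in\partial p(x)\text{ with }|f(y)|=p(y).\tag{2.1}$$
Indeed, if $p(x+\mu y)=p(x)+p(y)$ with $|\mu|=1$, any $f\in\partial p(x+\mu y)$ will do.

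The next lemma refines the smooth-point argument of [16, Lemma 2.3].

**Lemma 2.2.** *Let $V$ be a finite-dimensional subspace of the domain. Let $C\subseteq V$ have nonempty interior in $V$ and consist of pairwise parallel vectors. Then there is a linear functional $f$ on $V$ with $|f|\le p$ on $V$ and $|f|=p$ on $C$.*

*Proof.* The convex function $p|_V$ is differentiable at some interior point $x$ of $C$. Then $\partial(p|_V)(x)$ has exactly one element $f$. Apply (2.1) to $x$ and each $y\in C$. ∎

The following is a version, for arbitrary targets, of the description of preservers on $\ell_\infty^2$ in [12].

**Lemma 2.3.** *Suppose $\|se_1+te_2\|=\max(|s|,|t|)$ for all $s,t\in\mathbb F$, and write $p(s,t)=p(se_1+te_2)$. Let $\alpha,\beta$ be scalars such that $|\alpha s+\beta t|\le p(s,t)$, with equality when $|s|\le|t|$. (They exist by Lemma 2.2.) Then one of the following holds:*

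1. *$p(s,t)=|\alpha s+\beta t|$ for all $s,t$;*
2. *$|\alpha|<|\beta|$, and $p(s,t)=|\bar\beta s+\bar\alpha t|$ when $|t|\le|s|$.*

*In the second case, $p(s,t)=\max(|\alpha s+\beta t|,|\bar\beta s+\bar\alpha t|)$ for all $s,t$.*

*Proof.* By Lemma 2.2 there are $\gamma,\delta$ with $p(s,t)=|\gamma s+\delta t|$ for $|t|\le|s|$. Comparing the two formulas on $|s|=t=1$ gives
$$|\gamma|^2+|\delta|^2=|\alpha|^2+|\beta|^2,\qquad \gamma\bar\delta=\alpha\bar\beta.$$
So $(|\gamma|,|\delta|)$ equals $(|\alpha|,|\beta|)$ or $(|\beta|,|\alpha|)$. The first possibility gives (1).

Otherwise $|\alpha|\ne|\beta|$, $|\gamma s+\delta t|=|\bar\beta s+\bar\alpha t|$, and $|\beta|=p(1,0)\ge|\alpha|$. This gives (2). The last assertion follows from
$$|\alpha s+\beta t|^2-|\bar\beta s+\bar\alpha t|^2=(|\beta|^2-|\alpha|^2)(|t|^2-|s|^2).\qquad∎$$

A subspace $V$ of dimension at least two has *type S* if $T|_V$ is a scaled isometry, and *type D* if $\dim T(V)\le1$. The two types exclude each other. Each passes to subspaces of dimension at least two.

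**Proposition 2.4.** *Every subspace of the form $Z\oplus_\infty\mathbb F$ with $\dim Z\ge2$ has type S or type D.*

*Proof.* It suffices to treat finite-dimensional $Z$. Indeed, any two finite-dimensional subspaces of $Z$ lie in a third. So all spaces $Z_0\oplus_\infty\mathbb F$ with $2\le\dim Z_0<\infty$ will have the same type, and in type S the constant is always $p(0,1)$.

By Lemma 2.2 there are $g\in Z^*$ and $\beta\ge0$ such that
$$|g(z)+\beta t|\le p(z,t),\quad\text{with equality if }\|z\|\le|t|.\tag{2.2}$$
Let $U=\{z\in Z:p(z,0)>|g(z)|\}$. This is an open subset of $Z\setminus\{0\}$, invariant under nonzero scalars. A unit vector $x$ lies in $U$ exactly when alternative (2) of Lemma 2.3 holds on $\mathbb Fx\oplus_\infty\mathbb F$, with $\alpha=g(x)$. If $U$ is empty, then $p(z,t)=|g(z)+\beta t|$ everywhere, and we have type D.

Suppose $U\ne\emptyset$. Then $\beta>0$, and we rescale $T$ so that $\beta=1$. For every unit vector $x\in U$,
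$$|g(x)|<1,\qquad p(sx,t)=|s+\overline{g(x)}\,t|\quad(|t|\le|s|).\tag{2.3}$$
In particular $p(z,0)=\|z\|$ on $U$.

We claim that every point of $U$ is regular for the seminorm $q(z)=p(z,0)+|g(z)|$ on $Z$. Fix a unit vector $x\in U$ and take $F\in\partial p(x,0)$. Write $F(z,t)=\psi(z)+\kappa t$. Then $\psi(x)=1$, and $|1+\kappa t|\le|1+\overline{g(x)}t|$ for all small $t$. This forces $\kappa=\overline{g(x)}$.

Given $z\in U$, choose $t$ with $|t|=\|z\|$ and $|g(z)+t|=\|z\|-|g(z)|$. By (2.2),
$$|\psi(z)|-|g(x)|\,\|z\|\le|F(z,t)|\le p(z,t)=\|z\|-|g(z)|.$$
Therefore
$$|\psi(z)|+|g(z)|\le(1+|g(x)|)\|z\|=q(x)\|z\|\qquad(z\in U).$$
Choose a unimodular $\omega$ with $\omega g(x)=|g(x)|$, and put $f=\psi+\omega g$. Then $f\in\partial q(x)$. The convex function $z\mapsto q(x)\|z\|-\operatorname{Re}f(z)$ vanishes at $x$ and has a local minimum there, so it is nonnegative on $Z$. Thus $\|f\|\le q(x)$, which proves the claim.

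By Lemma 2.1, the function $|g(z)|/\|z\|=q(z)/\|z\|-1$ is locally constant on $U$. Let $U_0$ be a component of $U$, and let $\gamma<1$ be the value of this function on $U_0$. A nonzero point $z$ of the closure of $U_0$ satisfies
$$p(z,0)=\|z\|>\gamma\|z\|=|g(z)|.$$
So it lies in $U$, and hence in $U_0$. Since $Z\setminus\{0\}$ is connected, $U_0=Z\setminus\{0\}$. Since $\ker g\neq0$, we get $\gamma=0$ and $g=0$. Now (2.2) and (2.3) give $p(z,t)=\max(\|z\|,|t|)$. ∎

**Lemma 2.5.** *Let $T$ be an additive TEA preserver between normed spaces, and let $p(x)=\|Tx\|$. Then $T$ is real-linear and preserves parallel pairs of the underlying real spaces. Moreover, $p(x)=p(y)$ whenever $\|x\|=\|y\|=\|x\pm y\|=1$.*

*Proof.* The function $t\mapsto p(tx)$ is additive and nonnegative on $[0,\infty)$. Hence $p(tx)=|t|p(x)$ for real $t$. So $t\mapsto T(tx)$ is additive and continuous, and therefore linear. In a real space, $x\parallel y$ means that $(x,y)$ or $(x,-y)$ is a TEA pair, so $T$ preserves this relation.

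Under the last hypothesis, $(x+y,x-y)$ and $(x+y,y-x)$ are TEA pairs. Thus $2p(x)=p(x+y)+p(x-y)=2p(y)$. ∎

**Proof of Theorem D.** We may assume $\dim X_1\ge2$. Let $T$ be a linear parallel pair preserver. If $\dim X_2=1$, apply Proposition 2.4.

Otherwise apply it to all the spaces $X_1\oplus\mathbb Fx_2$ and $\mathbb Fx_1\oplus X_2$ with $0\ne x_i\in X_i$. They have the same type as $X_1$ and $X_2$, respectively. If $X_1$ or $X_2$ has type S, then $T$ is a scaled isometry. If both have type D, then $T(E)=T(X_1)$ when $T(X_1)\ne0$, and $T(E)=T(X_2)$ otherwise. So $T$ has rank at most one.

Now let $T$ be an additive TEA preserver. By Lemma 2.5 and the real case just proved, $T$ is a scaled isometry or has real rank at most one. In the latter case it kills a unit vector of $X_1$. By Lemma 2.5 it then kills $X_2$, and in turn $X_1$. ∎

## 3. JB\*-triples

A *complex JB\*-triple* is a complex Banach space $\mathcal E$ with a continuous product $\{x,y,z\}$ that is symmetric and bilinear in $x,z$ and conjugate-linear in $y$. Writing $L(x,y)z=\{x,y,z\}$, one requires that:

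- $L(a,b)\{x,y,z\}=\{L(a,b)x,y,z\}-\{x,L(b,a)y,z\}+\{x,y,L(a,b)z\}$ (the Jordan triple identity);
- $L(x,x)$ has real numerical range and nonnegative spectrum;
- $\|\{x,x,x\}\|=\|x\|^3$.

A *real JB\*-triple* is a closed real subspace of a complex one that is closed under the triple product [9]. For operators, the product is $\{x,y,z\}=\frac12(xy^*z+zy^*x)$.

Throughout, $E$ is a JB\*-triple over $\mathbb F$ inside a complex JB\*-triple $\mathcal E$, with $E=\mathcal E$ if $\mathbb F=\mathbb C$. Put $Q(x)y=\{x,y,x\}$, $a^{[1]}=a$ and $a^{[k+2]}=\{a,a,a^{[k]}\}$. A *tripotent* is an element $e$ with $e^{[3]}=e$. We use the following standard facts; [5] is a general reference.

**(J1) Functional calculus** [10, Corollary 1.15]. For each $a\in E$ there is a set $S_a\subset(0,\infty)$ with $S_a\cup\{0\}$ compact, and a real-linear isometry $g\mapsto g(a)$ from $C_0(S_a,\mathbb R)$ onto the closed real span of the odd powers of $a$. It sends the identity function to $a$, and $\{f(a),g(a),h(a)\}=(fgh)(a)$.

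The bidual $\mathcal E^{**}$ is a JB\*-triple containing $\mathcal E$ as a subtriple, with separately weak\* continuous product [6, 2]. Taking second adjoints extends the calculus to bounded real Borel functions, with values in $\mathcal E^{**}$.

**(J2) Orthogonality** [4, Lemma 1], [7, Lemma 1.3(a)]. Write $x\perp y$ if $L(x,y)=0$ on $\mathcal E$. This relation is symmetric and is equivalent to $\{x,x,y\}=0$, so it is unchanged on passing to $\mathcal E^{**}$. It implies $\|x+y\|=\max(\|x\|,\|y\|)$. We write $x^\perp$ for the $\mathbb F$-subspace $\{y\in E:y\perp x\}$. For operators, $x\perp y$ means $xy^*=0$ and $x^*y=0$.

**(J3) Peirce decomposition** [15, 5]. For a tripotent $e$, let $E_k(e)$ be the eigenspace of $L(e,e)$ for the eigenvalue $k/2$. Then $E=E_0(e)\oplus E_1(e)\oplus E_2(e)$, and
$$\{E_i(e),E_j(e),E_k(e)\}\subseteq E_{i-j+k}(e),\qquad E_2(e)\perp E_0(e)=e^\perp.$$
The operator $Q(e)^2$ is the projection onto $E_2(e)$ along the other two summands.

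If $e_1,\dots,e_n$ are mutually orthogonal tripotents, their sum $u$ is a tripotent, and the operators $L(e_i,e_i)$ commute and add up to $L(u,u)$. Hence $E$ is the direct sum of the joint Peirce spaces $\bigcap_iE_{k_i}(e_i)$ with $\sum_i k_i\le2$.

**(J4) The Peirce algebra** [3, 8]. For a nonzero tripotent $u$, the space $\mathcal E_2(u)$ is a JB\*-algebra with unit $u$, Jordan product $x\circ y=\{x,u,y\}$ and involution $x^*=Q(u)x$. In it,
$$\{x,y,z\}=(x\circ y^*)\circ z+(z\circ y^*)\circ x-(x\circ z)\circ y^*.\tag{3.1}$$
The closed real subalgebra generated by $u$ and a self-adjoint element is isometrically isomorphic to $C(\Omega,\mathbb R)$ for a compact space $\Omega$.

The first lemma is a known consequence of the results in [7]. We give a direct proof, using the Hermitian form of Barton and Friedman [1].

**Lemma 3.1.** *If $x\in E$ is a unit vector and $\psi\in\partial N(x)$, then $\psi\circ Q(x)^2=\psi$.*

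*Proof.* Extend $\operatorname{Re}\psi$ to the real part of a norm-one complex functional $\Psi$ on $\mathcal E$. Then $\Psi(x)=1$. By (J1), $\|3z-z^{[3]}\|\le2$ when $\|z\|\le2$. Also $\operatorname{Re}\Psi(3x-x^{[3]})\ge2$. So $z\mapsto\operatorname{Re}\Psi(3z-z^{[3]})$ has a local maximum at $x$. Differentiating in the direction $y$ gives
$$3\operatorname{Re}\Psi(y)=\operatorname{Re}\Psi\bigl(2\{y,x,x\}+\{x,y,x\}\bigr).$$
Since $L(z,z)$ has real numerical range, the sesquilinear form $(v,w)\mapsto\Psi\{v,w,x\}$ is Hermitian. Thus $\operatorname{Re}\Psi\{y,x,x\}=\operatorname{Re}\Psi\{x,y,x\}$. It follows that $\operatorname{Re}\psi\circ Q(x)=\operatorname{Re}\psi$. Apply this twice, and note that $Q(x)^2$ is $\mathbb F$-linear. ∎

**Lemma 3.2.** *Let $a\in E$, let $g_1,g_2,g_3\in C_0(S_a,\mathbb R)$ have pairwise disjoint compact supports, and put $b_i=g_i(a)$. Then*
$$E=b_1^\perp+b_2^\perp+b_3^\perp,\qquad Q(b_i)E\subseteq b_j^\perp\quad(i\ne j).$$

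*Proof.* Choose $h_i\in C_0(S_a,\mathbb R)$ with pairwise disjoint compact supports and with $h_i=1$ on $\operatorname{supp}g_i$. Put $c_i=h_i(a)$ and $W=\mathcal E^{**}$. Let $r_i,u_i\in W$ be the tripotents given by the indicator functions of $\operatorname{supp}g_i$ and $\operatorname{supp}h_i$.

Since $b_j\in W_2(r_j)$, we have $E\cap W_0(r_j)\subseteq b_j^\perp$. For $i\ne j$ we have $b_i\in W_0(r_j)$, so $Q(b_i)W\subseteq W_0(r_j)$ by (J3). This proves the second assertion.

For the first, consider the Bergman operators
$$B_i=I-2L(c_i,c_i)+Q(c_i)^2,$$
which map $E$ into $E$. We claim that $B_iW\subseteq W_0(r_i)$. Drop the index $i$, write $W_k=W_k(r)$, and write $c=r+d$ with $d\in W_0$. Then
$$L(c,c)=L(r,r)+L(d,d),\qquad Q(c)y=Q(r)y+2\{r,y,d\}+Q(d)y.$$
We apply (J3) to each Peirce space.

- If $y\in W_0$, then $L(c,c)y$ and $Q(c)y$ lie in $W_0$. Hence $By\in W_0$.
- If $y\in W_2$, then $L(c,c)y=y$ and $Q(c)^2y=Q(r)^2y=y$. Hence $By=0$.
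- If $y\in W_1$, then $Q(c)y=2\{r,y,d\}\in W_1$. The Jordan triple identity gives
$$0=L(y,r)\{r,d,d\}=\tfrac12\{y,d,d\}-\{r,\{r,y,d\},d\}.$$
So $Q(c)^2y=2L(d,d)y$. Since $2L(c,c)y=y+2L(d,d)y$, again $By=0$.

This proves the claim, and so $B_iE\subseteq b_i^\perp$.

Put $R_i=I-B_i=2L(c_i,c_i)-Q(c_i)^2$. We have $c_i\in W_2(u_i)$, and $c_i\in W_0(u_j)$ for $j\ne i$. By (J3), $R_i$ leaves every joint Peirce space of $u_1,u_2,u_3$ invariant and vanishes on $W_0(u_i)$. Every joint Peirce space lies in at least one $W_0(u_i)$. Hence $R_1R_2R_3=0$, and
$$I=B_3+B_2R_3+B_1R_2R_3.$$
Applying this identity to the elements of $E$ proves the first assertion. ∎

Define the *rank* of $E$ by $\operatorname{rk}E=\sup_{a\in E}|S_a|$. By (J1) and the Vandermonde determinant,
$$|S_a|\ge k\iff a,a^{[3]},\dots,a^{[2k-1]}\text{ are linearly independent over }\mathbb R.\tag{3.2}$$

The next fact is well known.

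**Lemma 3.3.** *If $\operatorname{rk}E\le1$, then $E$ is a Hilbert space.*

*Proof.* We have $a^{[3]}=\|a\|^2a$ for all $a$. On a real plane with coordinates $(s,t)$, the function $s\|a\|^2$ is therefore a homogeneous cubic polynomial. It vanishes when $s=0$, so it is divisible by $s$. Thus $\|a\|^2$ is a quadratic form on every real plane, and the parallelogram law holds. ∎

**Lemma 3.4.** *Let $T:E\to Y$ be nonzero and linear, and let $\operatorname{rk}E\ge k$. Then the set*
$$G_k=\{a\in E:|S_a|\ge k,\ Ta\ne0\}$$
*is nonempty. If every unit vector in $G_k$ is regular for $p=\|T\cdot\|$, then $T$ is a scaled isometry.*

*Proof.* The odd powers of $a+\tau h$ are polynomials in the real variable $\tau$. By (3.2), if $|S_x|\ge k$ holds at one point of a real line, then it holds at all but finitely many of its points. The same is true of the condition $Tx\ne0$. A line through one point of each kind therefore meets $G_k$.

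Fix $a\in G_k$. For $b\notin\mathbb Ra$, the segment $[a,b]$ avoids $0$, and all but finitely many of its points lie in $G_k$. Under the regularity hypothesis, Lemma 2.1 gives $p(b)/\|b\|=p(a)/\|a\|>0$. ∎

## 4. Rank at least three

**Proposition 4.1.** *If $\operatorname{rk}E\ge3$, every linear parallel pair preserver $T:E\to Y$ of rank greater than one is a scaled isometry.*

*Proof.* By Lemma 3.4, it suffices to show that each unit vector $a\in G_3$ is regular for $p$.

Let $n=3$ if $|S_a|=3$, and $n=4$ otherwise. Choose distinct points $t_1=1,t_2,\dots,t_n$ of $S_a$. Choose continuous functions $g_i:S_a\to[0,1]$ with pairwise disjoint compact supports, such that $g_i(t)=1$ exactly when $t=t_i$. Put
$$b_i=g_i(a),\qquad V_i=b_i^\perp\oplus_\infty\mathbb Fb_i.$$
Each $V_i$ contains $b_1,\dots,b_n$, and $\dim b_i^\perp\ge2$. By Proposition 2.4, either all the $V_i$ have type D, or all have type S with a common constant.

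*Step 1: type D is impossible.* We find a vector $d$ with $Td\ne0$ that lies in three of the $V_i$. If $n=3$, take $d=a=\sum t_ib_i$.

If $n=4$, choose continuous functions $h_1,\dots,h_4$ with pairwise disjoint compact supports and with $h_j=1$ on $\operatorname{supp}g_j$. For $j\le3$, let $d_j\in E$ correspond to the function $t\mapsto th_j(t)$. Put $d_4=a-d_1-d_2-d_3$. Then $d_j\perp b_i$ whenever $i\ne j$. Since $Ta\ne0$, one of the $d_j$ will do.

If the $V_i$ had type D, three of them would be mapped into $\mathbb F\,Td$. By Lemma 3.2, $T$ would then have rank one. So they have type S. After rescaling $T$, we may assume that $p=N$ on every $V_i$.

*Step 2: $a$ is regular.* Since $\|a+b_1\|=2$, (2.1) provides $f\in\partial p(b_1)$ with $|f(a)|=p(a)$. For $i=1,2,3$, the restriction $f|_{V_i}$ has norm one and takes the value $1$ at $b_1$. Extend it to a functional $\psi_i\in\partial N(b_1)$ on $E$.

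Put $P=Q(b_1)^2$. Lemma 3.1 gives $\psi_i=\psi_i\circ P$, and Lemma 3.2 gives $PE\subseteq V_2\cap V_3$. Hence
$$\psi_2=f\circ P=\psi_3.$$
So $f=\psi_2$ on $b_2^\perp$ and on $b_3^\perp$. The operator $P$ vanishes on $b_1^\perp$, so $f=\psi_1=0=\psi_2$ there. By Lemma 3.2, $f=\psi_2$ on all of $E$. In particular, $f$ is bounded and $\|f\|=1$.

The functional $g\mapsto\operatorname{Re}\psi_2(g(a))$ is a measure on $S_a$ of norm at most one, and it takes the value $1$ at $g_1$. It must be the point mass at $t_1=1$. Thus $f(a)=1$ and $p(a)=|f(a)|=1$. So $f\in\partial p(a)$ and $\|f\|=p(a)/\|a\|$, as required. ∎

**Remark 4.2.** The same proof applies to a non-closed subspace $X\subseteq E$ satisfying three conditions: it is closed under the triple product; it contains $g(a)$ for all $a\in X$ and all compactly supported $g\in C_0(S_a,\mathbb R)$; and it contains an element with $|S_a|\ge3$. One replaces $b_i^\perp$ by $X\cap b_i^\perp$, noting that $B_i$ and $P$ leave $X$ invariant. This covers, for example, the finite-rank operators and every other nonzero two-sided ideal of $B(H)$, with the operator norm, when $\dim H\ge3$.

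## 5. Rank two

In this section $\operatorname{rk}E=2$. A *frame* is a pair $(e_1,e_2)$ of nonzero orthogonal tripotents. By (J1), a unit vector $a$ with $|S_a|=2$ has the form $e_1+se_2$ for a frame $(e_1,e_2)$ and some $0<s<1$.

There are no three mutually orthogonal nonzero tripotents, as one sees by applying (3.2) to $e_1+2e_2+3e_3$. Let $(e_1,e_2)$ be a frame. Since $e_2^\perp$ is a closed subtriple, each unit vector $x\in e_2^\perp$ must have $|S_x|=1$. Consequently,
$$(x,e_2)\text{ is a frame for every unit vector }x\in e_2^\perp.\tag{5.1}$$

For a given frame, put
$$u=e_1+e_2,\qquad v=e_1-e_2,\qquad M=E_1(e_1)\cap E_1(e_2).$$
By (J3), the operator $Q(u)$ restricts to a real-linear involution of $M$, and $Q(u)=2\{e_1,\cdot\,,e_2\}=-Q(v)$ on $M$. Let $M_\pm$ be its real eigenspaces for the eigenvalues $\pm1$. The joint Peirce decomposition gives
$$E=(e_1^\perp+e_2^\perp)\oplus M_+\oplus M_-.\tag{5.2}$$
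Replacing $e_2$ by $-e_2$ interchanges $u$ with $v$, and $M_+$ with $M_-$.

In the Jordan algebra $E_2(u)$, the elements $e_1,e_2$ are self-adjoint idempotents with $e_1\circ e_2=0$, so $v^2=u$. For $w\in M$, (J3) gives
$$e_i\circ w=\tfrac12w,\qquad v\circ w=0,\qquad w^2=\{w,e_1,w\}+\{w,e_2,w\}\in e_1^\perp+e_2^\perp.\tag{5.3}$$

The next two lemmas belong to the standard structure theory of triples of finite rank (compare [11, 15]). We include proofs of the exact statements needed.

**Lemma 5.1.** *Let $w\in M_+$ be a unit vector, and put $w_\theta=(\cos\theta)v+(\sin\theta)w$. Then $\bigl(\frac12(u+w_\theta),\frac12(u-w_\theta)\bigr)$ is a frame for every real $\theta$.*

*Proof.* The closed real algebra generated by $u$ and $w$ lies in $E$ and is isomorphic to some $C(\Omega,\mathbb R)$. By (3.1), its triple product is the pointwise product. By (3.2) and $\operatorname{rk}E=2$, the space $\Omega$ has at most two points. Hence $w^2=\alpha u+\beta w$ with $\alpha,\beta$ real.

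By (5.2) and (5.3), $\beta=0$. Then $\alpha=\|w\|^2=1$. So $w_\theta^2=u$, while $w_\theta\ne\pm u$. The elements $\frac12(u\pm w_\theta)$ are thus nonzero self-adjoint idempotents with Jordan product zero. By (3.1) they form a frame. ∎

Call a frame *thin* if $e_1^\perp=\mathbb Fe_2$ and $e_2^\perp=\mathbb Fe_1$.

**Lemma 5.2.** *If $E$ has a thin frame, then $E$ is a spin space.*

*Proof.* By (5.2), $E=E_2(u)=\mathbb Fu\oplus Z$, where $Z=\mathbb Fv\oplus M$ is invariant under the involution. For $w\in M$, (5.3) gives $w^2=\alpha e_1+\beta e_2$. The Jordan algebra identity $(w^2\circ e_1)\circ w=w^2\circ(e_1\circ w)$ reads $\frac\alpha2w=\frac{\alpha+\beta}4w$. So $w^2\in\mathbb Fu$.

It follows that $x\circ y=\sigma(x,y)u$ for $x,y\in Z$, where $\sigma$ is symmetric and bilinear and $\sigma(x^*,y^*)=\overline{\sigma(x,y)}$. For $\lambda,\mu\in\mathbb F$ and $x,y\in Z$, define
$$\overline{\lambda u+x}=\bar\lambda u-x^*,\qquad\langle\lambda u+x,\mu u+y\rangle=\lambda\bar\mu+\sigma(x,y^*).$$
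This is a Hermitian form on $E$ satisfying $\langle\bar x,\bar y\rangle=\langle y,x\rangle$. Evaluating (3.1) with each argument equal to $u$ or in $Z$ gives
$$\{x,y,z\}=\langle x,y\rangle z+\langle z,y\rangle x-\langle x,\bar z\rangle\bar y\qquad(x,y,z\in E).\tag{5.4}$$

Let $H_\pm=\{x\in E:\bar x=\pm x\}$. These are closed real subspaces with $E=H_+\oplus H_-$, $u\in H_+$ and $v\in H_-$. The form is real on each of them. For $x\in H_\pm$, (5.4) gives $x^{[3]}=\langle x,x\rangle x$, so $\langle x,x\rangle=\|x\|^2$ by (J1). Thus $H_+$ and $H_-$ are real Hilbert spaces.

Let $x\in H_+$ and $y\in H_-$ be unit vectors with $\langle x,y\rangle=0$. By (5.4), the elements $\frac12(x\pm y)$ form a frame. Hence
$$\|sx+ty\|=\max(|s+t|,|s-t|)=|s|+|t|\qquad(s,t\in\mathbb R).\tag{5.5}$$

If $\mathbb F=\mathbb R$, the condition $\langle x,y\rangle=0$ is automatic, because $\langle x,y\rangle=\langle\bar y,\bar x\rangle=-\langle x,y\rangle$. So $E=H_+\oplus_1H_-$.

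If $\mathbb F=\mathbb C$, put $K=H_+$. Then $H_-=iK$, and $\dim K\ge2$ because $u,iv\in K$. Both sides of (1.1) are invariant under multiplication of $z=\xi+i\eta$ by a unimodular scalar. We may therefore assume that
$$\langle z,\bar z\rangle=|\xi|^2-|\eta|^2+2i\langle\xi,\eta\rangle$$
is real, that is, $\langle\xi,\eta\rangle=0$. In that case (1.1) follows from (5.5). ∎

**Proposition 5.3.** *If $\operatorname{rk}E=2$ and $E$ has no thin frame, every linear parallel pair preserver $T:E\to Y$ of rank greater than one is a scaled isometry.*

*Proof.* For a frame $(e_1,e_2)$, let $\Pi=\mathbb Fe_1\oplus\mathbb Fe_2$ and $V_i=e_i^\perp\oplus_\infty\mathbb Fe_i$. Each $V_i$ contains $\Pi$. It either equals $\Pi$ or satisfies the hypothesis of Proposition 2.4, and the latter holds for at least one $i$. So $\Pi,V_1,V_2$ all have type D, or all have type S with a common constant. Call this the *type of the frame*.

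*Step 1: the frames in Lemma 5.1 have the same type as $(e_1,e_2)$.* Their planes are $\Pi_\theta=\operatorname{span}_{\mathbb F}\{u,w_\theta\}$, and $\Pi_0=\Pi$. If $Tu=0$, they all have type D. Otherwise, type D means that $Tw_\theta\in\mathbb F\,Tu$, and type S means that $p=p(u)N$ on $\Pi_\theta$. Both conditions are closed in $\theta$, so the assertion follows from the connectedness of $\mathbb R$.

The same argument applies to $M_-$, using the frame $(e_1,-e_2)$. For $w\in M_+\cup M_-$, put $R_w=\operatorname{span}_{\mathbb R}\{e_1,e_2,w\}$. This space is covered by the corresponding planes $\Pi_\theta$. We obtain two consequences.

(i) If the frame has type D and $Tu,Tv\ne0$, then $T(M_\pm)\subseteq T(\Pi)$.

(ii) If the frame has type S with constant $c$, then $p=cN$ on every $R_w$.

*Step 2: $T$ vanishes on the plane of every frame of type D.* Suppose instead that $T(\Pi)\neq0$. Label the frame so that $\dim e_2^\perp\ge2$. If $Te_2\ne0$, replace $e_1$ by a unit vector of $e_2^\perp\cap\ker T$. By (5.1) this gives a frame, and it still has type D because $V_2$ is unchanged.

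We may thus assume that exactly one of $Te_1,Te_2$ is nonzero. Then $Tu,Tv\ne0$. By (i), $T$ maps $V_1$, $V_2$, $M_+$ and $M_-$ into the line $T(\Pi)$. By (5.2), $T$ has rank one, a contradiction.

*Step 3: every unit vector $a=e_1+se_2\in G_2$ is regular.* By Step 2 its frame has type S. Rescale $T$ so that the constant is $1$, and take $f\in\partial p(a)$. Since $p=N$ on $\Pi\cong\ell_\infty^2$ and $0<s<1$, we have $f(e_1)=1$.

Let $R$ be any of the real subspaces $V_1$, $V_2$, $R_w$. It contains $e_1$, and $p=N$ on it, by (ii) in the last case. By the Hahn–Banach theorem there is $\psi_R\in\partial N(e_1)$ with $\operatorname{Re}\psi_R=\operatorname{Re}f$ on $R$. By Lemma 3.1 and (J3), every $\psi_R$ vanishes on $e_1^\perp+M$.

Taking $R=V_1$ and $R=R_w$ shows that $\operatorname{Re}f$ vanishes on $e_1^\perp$, $M_+$ and $M_-$. So $\operatorname{Re}f$ agrees with $\operatorname{Re}\psi_{V_2}$ on these spaces, as well as on $e_2^\perp$. By (5.2), $f=\psi_{V_2}$. Thus $\|f\|=1=p(a)/\|a\|$, and Lemma 3.4 completes the proof. ∎

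## 6. Proofs of Theorems A and B and the corollaries

Consider the condition

**(H)** $\operatorname{rk}E\ge3$, or $\operatorname{rk}E=2$ and $E$ has no thin frame.

**Proof of Theorem A.** By Lemmas 3.3 and 5.2, $E$ satisfies (H). Under (H), Propositions 4.1 and 5.3 give the nontrivial implication. ∎

**Proof of Theorem B.** Regard $E$ as a real JB\*-triple. It then satisfies (H). For $\mathbb F=\mathbb R$ this follows as above. For $\mathbb F=\mathbb C$, Lemma 3.3 gives $\operatorname{rk}E\ge2$, and no frame is thin over $\mathbb R$, because $e_1,ie_1\in e_2^\perp$. The rest of the proof uses only (H).

Let $T$ be a nonzero additive TEA preserver. By Lemma 2.5 and Propositions 4.1 and 5.3, $T$ is real-linear, and it is a scaled isometry or has real rank one. Suppose it has real rank one.

Let $b$ be a unit vector with $\dim_{\mathbb R}b^\perp\ge2$. By Lemma 2.5 and (J2), $p=p(b)N$ on $b^\perp$. Since $T$ is not injective on $b^\perp$, it follows that $Tb=0$ and $T(b^\perp)=0$.

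If $\operatorname{rk}E\ge3$, apply this to unit vectors $b_1,b_2,b_3$ as in Lemma 3.2. We get $T=0$, a contradiction. If $\operatorname{rk}E=2$, then $T$ kills both members of every frame, since no frame is thin. So $G_2=\emptyset$, contradicting Lemma 3.4. The converse implication is immediate. ∎

**Proof of Corollary 1.** An infinite-dimensional C\*-algebra contains a positive element with infinite spectrum, so it has infinite rank. The algebra $\bigoplus_jM_{n_j}(\mathbb C)$ has rank $\sum_jn_j$. Thus $\mathcal A$ has rank at least two, so it contains a copy of $\ell_\infty^2$ and is not a Hilbert space. Moreover, it has rank at least three unless it is $\mathbb C^2$ or $M_2(\mathbb C)$. The first two assertions follow from Theorem B and Proposition 4.1.

Now consider [14, Problem 1.1], which is trivial in dimension at most one. Its second question is answered by the first assertion. For its first question, apply the second assertion to $T$ or $T^{-1}$ if either algebra differs from $\mathbb C^2$ and $M_2(\mathbb C)$. Otherwise the two algebras are isomorphic, since they have equal dimension. In these two cases, the examples following Theorem C, or those in [12, 13], are counterexamples. ∎

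**Proof of Corollary 2.** If both dimensions are at least three, the rank is at least three. Otherwise the rank is two, and both members of any frame are rank-one partial isometries. The space $e_1^\perp$ is then isometric to $B(H',K')$, where $H'\subset H$ and $K'\subset K$ have codimension one. It has dimension at least two, so no frame is thin. Thus (H) holds, both over $\mathbb F$ and over $\mathbb R$. ∎

## 7. Spin spaces: proof of Theorem C

Put $p(x)=\|Tx\|$.

**(a)** The vectors $x_1+x_2$ and $y_1+y_2$ form a TEA pair exactly when, for each $i$, the vectors $x_i,y_i$ lie on a common closed ray from $0$ in $H_i$. So the stated identity implies that $T$ preserves TEA pairs, and hence parallel pairs. It is also necessary for preserving TEA pairs, because $(x_1,x_2)$ is itself a TEA pair.

Now suppose that $T$ preserves parallel pairs and that
$$p(x_1+x_2)<p(x_1)+p(x_2)\tag{7.1}$$
for some $x_i\in H_i$. By Lemma 2.2, $p=|f|$ on the cone $\{sx_1+tx_2:s,t\ge0\}$ for a linear functional $f$. By (7.1), $f(x_1)f(x_2)<0$. So $p$ vanishes at an interior point of the cone, and $Tx_1,Tx_2$ are nonzero and linearly dependent.

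For any $h\in H_1$, inequality (7.1) persists when $x_1$ is replaced by $x_1+\varepsilon h$ with $\varepsilon$ small. Hence $Th\in\mathbb R\,Tx_2$. Similarly, $T(H_2)\subseteq\mathbb R\,Tx_1$. So $T$ has rank one.

**(b)** We begin with an identity. Let $[\cdot,\cdot]$ be a positive semidefinite symmetric bilinear form on $K$, and let $\Gamma\subseteq K$ be a real plane. Let $f$ be a complex-linear functional on $\Gamma+i\Gamma$ with $|f(\xi)|^2=[\xi,\xi]$ on $\Gamma$. The form $\omega(\xi,\eta)=\operatorname{Im}\bigl(f(\xi)\overline{f(\eta)}\bigr)$ on $\Gamma$ is alternating, and
$$|f(\xi\pm i\eta)|^2=[\xi,\xi]+[\eta,\eta]\pm2\omega(\xi,\eta),\qquad\omega(\xi,\eta)^2=[\xi,\xi][\eta,\eta]-[\xi,\eta]^2.\tag{7.2}$$
So for $z=\xi+i\eta\in\Gamma+i\Gamma$, the right side of (1.2) equals $\max(|f(z)|,|f(\bar z)|)^2$.

*Sufficiency.* Assume (1.2). Identify $z=\xi+i\eta$ with the operator $\hat z:\mathbb R^2\to K$ whose columns are $\xi,\eta$. Then (1.1) is the trace norm of $\hat z$.

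Let $z\parallel z'$. After multiplying $z'$ by a unimodular scalar, we may assume that they form a TEA pair. Write $\hat z+\hat z'=O|\hat z+\hat z'|$ with an isometry $O:\mathbb R^2\to K$. Equality in the triangle inequality forces $\operatorname{tr}(O^{\mathrm t}\hat z)=\|z\|$ and $\operatorname{tr}(O^{\mathrm t}\hat z')=\|z'\|$. By the singular value decomposition, $\hat z=O|\hat z|$ and $\hat z'=O|\hat z'|$.

Let $\xi_1,\xi_2$ be the columns of $O$, and let $\Gamma$ be their span. Choose $f(\xi_1),f(\xi_2)\in\mathbb C\cong\mathbb R^2$ with Gram matrix $([\xi_j,\xi_k])$ and with $\omega(\xi_1,\xi_2)\ge0$, and extend $f$ complex-linearly. For $z=\xi+i\eta$ we have
$$\omega(\xi,\eta)=\det|\hat z|\cdot\omega(\xi_1,\xi_2)\ge0,$$
and likewise for $z'$. By (7.2), $|f|\le p$ on $\Gamma+i\Gamma$, with equality at $z$ and $z'$. Choose a unimodular $\mu$ with $|f(z)+\mu f(z')|=|f(z)|+|f(z')|$. Then $p(z+\mu z')=p(z)+p(z')$.

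*Necessity.* Let $T$ preserve parallel pairs. Let $\Gamma\subseteq K$ be a real plane with orthonormal basis $\xi_1,\xi_2$, and put $e=\frac12(\xi_1+i\xi_2)$. By (1.1), $\|se+t\bar e\|=\max(|s|,|t|)$. If $f(se+t\bar e)=\alpha s+\beta t$ and $z=se+t\bar e$, then $|f(\bar z)|=|\bar\beta s+\bar\alpha t|$. So Lemma 2.3 gives a functional $f$ such that, on $\Gamma+i\Gamma$,
$$\text{either}\quad p(z)=|f(z)|\ \text{ for all }z,\qquad\text{or}\quad p(z)=\max(|f(z)|,|f(\bar z)|)\ \text{ for all }z.\tag{7.3}$$
In both cases $p=|f|$ on $\Gamma$. Thus the seminorm $p|_K$ satisfies the parallelogram law. By the Jordan–von Neumann theorem, $p(\xi)^2=[\xi,\xi]$ for a positive semidefinite symmetric bilinear form on $K$.

Suppose that (1.2) fails, for this form, at some $\xi+i\eta$. Choose a real plane $\Gamma$ containing $\xi$ and $\eta$. By (7.2), the first alternative in (7.3) must hold on $\Gamma+i\Gamma$, and $\omega(\xi,\eta)\ne0$. Hence $T\xi$ and $T\eta$ are nonzero and linearly dependent over $\mathbb C$.

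For any $\zeta\in K$, the failure of (1.2) persists when $\xi$ is replaced by $\xi+\varepsilon\zeta$ with $\varepsilon$ small. Hence $T\zeta\in\mathbb C\,T\eta$, and $T$ has rank one. ∎
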